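\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On inclusions of solution spaces for two classes of ordinary difference equations with a Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Svinin's two classes of ordinary difference equations of type $(h,n)=(1,n)$, for arbitrary $n\geq1$. We give a necessary and sufficient condition for the general solution of one equation to solve another equation of either class. The condition is a count of lattice points in two polygons. We prove the conjectural polynomial identities on which the equivalence of the two classes for $n=1$ was based. We show that this equivalence fails for $n\geq2$ and find the inclusion that replaces it.
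\end{abstract}

\section{Introduction}

An autonomous ordinary difference equation
\[
T(i+N)=R(T(i),\ldots,T(i+N-1)),\qquad i\in\Z,
\]
with rational $R$ generates a birational map if it can also be solved rationally for $T(i)$. Integrable equations of this kind often come in infinite families, and one may ask which members of a family are consequences of which.

We study this question for the equations introduced by Svinin \cite{S14}. For each coprime pair $(h,n)$ they form two classes, written in terms of discrete polynomials $T^r_s$ and $S^r_s$. The equations of each class are labelled by two integers $(k,s)$. In \cite{S16} their first integrals were constructed for $(h,n)=(1,1)$, and two further results were obtained in that case. First, the solution spaces of the $S$-class satisfy
\begin{equation}\label{old}
\cN^{k-1}_{s+1}\subset\cN^k_s,\qquad \cN^g_{g+1}\subset\cN^g_{g+2}.
\end{equation}
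Second, the $(k,s)$th equations of the two classes are equivalent, provided that certain polynomial identities hold. These were conjectured in all degrees and proved in degrees at most three. The extension to other $(h,n)$ was left open.

The later work known to us concerns $(h,n)=(1,1)$. In \cite{S21} it was shown that $\cN^1_2\subset\cN^1_s$ for all $s\geq3$, so the list (\ref{old}) is incomplete. The equations with $k=1$ were related to bilinear equations in \cite{HKQ}. Those with $s=k+1$ were linearized on hyperelliptic Jacobians in \cite{HRV}; see also \cite{S25}. An integrated form of the equivalence for $s=k+1$ is still stated as a conjecture in \cite{S26}.

Our goal is to find all inclusions, within each class and between the two classes, for $h=1$ and every $n$. In section \ref{sec2} we write both classes as a single family and restate its Lax representation in terms of power series. In section \ref{sec3} we prove the conjecture of \cite{S16}. In section \ref{sec4} we describe the general solution by the Baker--Akhiezer construction of \cite{Kr,vMM}. Section \ref{sec5} contains the main result, Theorem \ref{main}, which is a necessary and sufficient condition for an inclusion. There we also determine which equations are equivalent and give the complete list of inclusions for $n=1$ in closed form. The longer proofs are in the appendices.

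\section{Discrete $(1,n)$-polynomials and ordinary difference equations}\label{sec2}

\subsection{Discrete polynomials}

Fix $n\geq1$. For $r\geq1$ and $s\geq0$ let, as in \cite{S14,S16},
\begin{align*}
T^r_s(i)&=\sum_{0\leq\lambda_1<\cdots<\lambda_r\leq s-1}\ \prod_{j=1}^rT(i+\lambda_j+(j-1)n),\\
S^r_s(i)&=\sum_{0\leq\lambda_1\leq\cdots\leq\lambda_r\leq s-1}\ \prod_{j=1}^rT(i+\lambda_j+(r-j)n).
\end{align*}
Both are taken to be $1$ for $r=0$ and $0$ for $r<0$. We extend both families to negative lower indices by the rule
\[
T^r_{-s}(i+s)=(-1)^rS^r_s(i),\qquad s\in\Z .
\]
The four recurrences of \cite[section 2]{S16}, obtained by splitting the sums according to the value of $\lambda_1$ or $\lambda_r$, then merge into two. For all $\sigma\in\Z$,
\begin{align}
T^r_\sigma(i)&=T^r_{\sigma-1}(i+1)+T(i)T^{r-1}_{\sigma-1}(i+n+1)\label{t1}\\
&=T^r_{\sigma-1}(i)+T(i+\sigma-1+(r-1)n)T^{r-1}_{\sigma-1}(i).\label{t2}
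\end{align}
Given constants $c_0,c_1,\ldots$, put
\[
\tilde T^r_\sigma(i)=\sum_{j=0}^rc_jT^{r-j}_{\sigma+jn}(i).
\]
These polynomials also satisfy (\ref{t1}) and (\ref{t2}).

\subsection{Ordinary difference equations}

By the equation $(k,\sigma)$, where $k\geq0$ and $\sigma\in\Z$, we mean
\begin{equation}\label{eq}
T(i+\sigma+kn)\tilde T^k_\sigma(i)=T(i)\tilde T^k_\sigma(i+n+1).
\end{equation}
We take $c_0=1$ unless stated otherwise. For $\sigma=s>0$ this is the $(k,s)$th equation of the $T$-class. For $\sigma=-s<0$ a shift of $i$ turns it into the $(k,s)$th equation of the $S$-class,
\begin{equation}\label{eqS}
T(i+kn)\tilde S^k_s(i)=T(i+s)\tilde S^k_s(i+n+1),
\end{equation}
where $\tilde S^k_s(i)=\sum_{j=0}^k(-1)^jc_jS^{k-j}_{s-jn}(i+jn)$.

We call $(k,\sigma)$ \emph{admissible} if $\sigma>k$ or $\sigma<-kn$. The second condition says that all lower indices in $\tilde S^k_s$ are positive. For $n=1$ both conditions reduce to the range $s\geq k+1$ of \cite{S16}.

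An admissible equation is a birational recurrence of order
\[
N=|\sigma|+kn .
\]
Indeed, (\ref{eqS}) is linear in $T(i)$ and in $T(i+N)$, with monomial coefficients. For $\sigma>0$, relations (\ref{t1}) and (\ref{t2}) bring (\ref{eq}) to the form
\begin{equation}\label{eqT}
T(i+N)\tilde T^k_{\sigma-1}(i+1)=T(i)\tilde T^k_{\sigma-1}(i+n+1).
\end{equation}

Let $\cN^k_\sigma$ be the solution space of (\ref{eq}). From now on the lower index is signed, so the spaces in (\ref{old}) have negative lower indices. The \emph{data} of a solution are the initial values $y_j=T(j)$, $0\leq j<N$, and the constants $c_1,\ldots,c_k$. A \emph{general solution} is one whose data $(y,c)\in\C^{N+k}$ are very general, that is, lie outside a countable union of proper subvarieties.

We write $\cN^k_\sigma\subset\cN^{k'}_{\sigma'}$ if the general solution of $(k,\sigma)$ satisfies $(k',\sigma')$ with suitable constants $c'_0=1,c'_1,\ldots,c'_{k'}$. These constants solve a shift-invariant linear system over $\C(y,c)$. Hence they can be chosen as rational first integrals, as in \cite{S21}. Two equations are \emph{equivalent} if a birational transformation of their data identifies their general solutions.

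\subsection{Lax pair representation}

With $x=1/z$, the first equation of the Lax pair of \cite{S14} reads
\begin{equation}\label{lax}
\psi_{i+1}=\psi_i+xT(i)\psi_{i-n}.
\end{equation}
For any sequence $T$ it has a unique solution $\psi_i\in1+x\C[[x]]$ with $\psi_0=1$. Put
\begin{gather*}
V^k_i=\mathrm{span}_\C\{x^r\psi_{i-rn}:0\leq r\leq k\},\\
\cL(k,\sigma)=\{u\in\C[[x]]:\ u\psi_{i+\sigma}\in V^k_i\ \text{for all } i\}.
\end{gather*}
The condition on $u$ is the second equation of the Lax pair.

\begin{lem}\label{formal}
For any series $u=\sum_{j\geq0}c_jx^j$,
\begin{equation}\label{star}
u\,\psi_{i+\sigma}=\sum_{r\geq0}x^r\,\tilde T^r_\sigma(i-(r-1)n)\,\psi_{i-rn}.
\end{equation}
The map $u\mapsto(c_0,\ldots,c_k)$ is an isomorphism of $\cL(k,\sigma)$ onto the space of all vectors of constants, with $c_0$ arbitrary, for which $T$ satisfies (\ref{eq}).
\end{lem}

The proof is in appendix \ref{appA}. By the lemma, $T\in\cN^k_\sigma$ if and only if $\cL(k,\sigma)$ contains a series with $u(0)=1$.

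\begin{pro}\label{product}
For every sequence $T$ we have $\cL(k,\sigma)\cL(k',\sigma')\subset\cL(k+k',\sigma+\sigma')$. If
\begin{equation}\label{mono}
0\leq\sigma'-m\sigma\leq k'-mk\quad\text{for some integer } m\geq0,
\end{equation}
then every solution of $(k,\sigma)$, general or not, solves $(k',\sigma')$.
\end{pro}

\begin{proof}
Let $u\in\cL(k,\sigma)$ and $u'\in\cL(k',\sigma')$. Then $u\psi_{i+\sigma+\sigma'}$ is a combination of the $x^r\psi_{i+\sigma'-rn}$ with $r\leq k$. Moreover, $u'x^r\psi_{i+\sigma'-rn}\in x^rV^{k'}_{i-rn}\subset V^{k+k'}_i$. This proves the first claim.

The series $1$ lies in $\cL(0,0)$, in $\cL(1,0)$ and, by (\ref{lax}), in $\cL(1,1)$. Hence it lies in $\cL(a,b)$ whenever $0\leq b\leq a$. Under (\ref{mono}) this gives $u^m\in\cL(k',\sigma')$.
\end{proof}

The case $m=1$ already extends the first inclusion in (\ref{old}) to every $n$.

\section{Discrete polynomials in the case $n=1$}\label{sec3}

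In this section $n=1$. Following \cite{S16}, put
\[
Q^r_s(i)=S^r_s(i)-T(i+r-2)T(i+s)S^{r-2}_{s+2}(i).
\]
Conjecture 1 of \cite{S16}, in the equivalent form $\langle Q,T\rangle^r_s=0$ given there, is the case $s\geq r-1$ of the following theorem. In that range no negative lower index occurs, except in a factor $T^0=1$.

\begin{thm}\label{conj}
For all $r\geq1$ and $s\in\Z$,
\[
X(i):=\sum_{j=0}^r(-1)^jQ^{r-j}_{s+j}(i)\,T^j_{s-r+j}(i+r-j)=0 .
\]
\end{thm}

\begin{proof}
In terms of $S$, relations (\ref{t1}) and (\ref{t2}) read
\[
S^r_{s+1}(i)=S^r_s(i)+T(i+s)S^{r-1}_{s+1}(i+1)=S^r_s(i+1)+T(i+r-1)S^{r-1}_{s+1}(i).
\]
Apply one of them to $S^r_{s+1}$ and the other to $S^{r-1}_{s+2}$. This gives two identities of \cite{S16}, now for all $s$:
\begin{align*}
Q^r_s(i)&=S^r_{s+1}(i)-T(i+s)S^{r-1}_{s+2}(i),\\
Q^r_s(i+1)&=S^r_{s+1}(i)-T(i+r-1)S^{r-1}_{s+2}(i).
\end{align*}
Substitute the first into $X(i)$ and the second into $X(i+1)$. With $l=i+r-j$ and $m=s-r+j$, the coefficients of $(-1)^jS^{r-j}_{s+j+1}(i)$ in the two sums are
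\[
T^j_m(l)+T(l+m+j-1)T^{j-1}_{m-1}(l+1)\quad\text{and}\quad T^j_m(l+1)+T(l)T^{j-1}_{m-1}(l+2).
\]
They are equal, because by (\ref{t1}) and (\ref{t2})
\begin{align*}
T^j_m(l)-T(l)T^{j-1}_{m-1}(l+2)&=T^j_{m-1}(l+1)\\
&=T^j_m(l+1)-T(l+m+j-1)T^{j-1}_{m-1}(l+1).
\end{align*}
Thus $X(i+1)=X(i)$. A shift-invariant polynomial in finitely many $T(j)$ is constant. Since $X$ is homogeneous of degree $r\geq1$, it vanishes.
\end{proof}

The equivalence of the equations $(k,s)$ and $(k,-s)$ for $n=1$, derived from this conjecture in \cite[section 5.3]{S16}, therefore holds unconditionally. So do the formulas given there for the constants.

\section{Spectral curves}\label{sec4}

\subsection{Curves with a given Newton polygon}

Let $f(x,w)$ be a general Laurent polynomial with two-dimensional Newton polygon $\Delta$. Let $C$ be the closure of the curve $f=0$ of $\TT=(\C^*)^2$ in the toric surface of $\Delta$. We use the following standard facts \cite{Kh,CC}.
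\begin{itemize}
\item $C$ is smooth and irreducible. Its genus $g$ is the number of interior lattice points of $\Delta$.
\item A side $\tau$ of lattice length $l$ gives $l$ \emph{boundary points} of $C$, one for each root of the part of $f$ supported on $\tau$. At these points $C$ is transversal to the toric boundary, and $x^aw^m$ has order $\langle\nu_\tau,(a,m)\rangle$, where $\nu_\tau$ is the primitive inner normal of $\tau$.
\item The differential $\omega=dx/(xwf_w)$ has no zeros or poles in $\TT$. Its order at the points of $\tau$ is $-1-\min_\Delta\nu_\tau$. With $K=\dv\omega$, the monomials interior to $\Delta$ form a basis of $L(K)$.
\end{itemize}
Here $L(E)=\{\phi:\dv\phi+E\geq0\}$. We write $h^0(E)$ for its dimension and $\mu(E)$ for the number of monomials $x^aw^m$ that it contains.

\begin{pro}\label{toric}
Let $\Delta$ be a triangle or a quadrilateral and let $f$ be very general. Let $E$ be a divisor supported on the boundary points, with equal multiplicities at the points of each side. If $-2\leq\deg E\leq2g$, then
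\begin{equation}\label{h0}
h^0(E)=\max\{\mu(E),\ \deg E-g+1+\mu(K-E)\}.
\end{equation}
\end{pro}

For a rectangle this corresponds to the maximal rank theorem of Giuffrida, Maggioni and Re \cite{GMR}. We need it only as a tool and prove it in appendix \ref{appB}. The proof uses Mumford's argument on $2$-forms and zero-cycles \cite{Mu}. As in Lazarsfeld's work on $K3$ surfaces \cite{La}, it exploits a linear system without reducible members.

\subsection{The general solution}

Fix an admissible pair $(k,\sigma)$ and put
\begin{equation}\label{deg}
d=\gcd(n,\sigma),\qquad e=\gcd(n+1,\sigma-k),\qquad g=\tfrac12(N+1-d-e).
\end{equation}
Let $\Delta$ have the vertices
\[
\begin{array}{ll}
(0,0),\ (k,0),\ (\sigma,n+1),\ (0,1)&\text{if }\sigma>0,\\
(0,n),\ (s,0),\ (s+k,0),\ (0,n+1)&\text{if }\sigma=-s<0 .
\end{array}
\]
In both cases the inner normals, multiplied by the lattice lengths of the sides, are
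\[
(1,0),\qquad(0,k),\qquad(n,-\sigma),\qquad(-n-1,\sigma-k).
\]
Denote the corresponding boundary points by $o$; $b_1,\ldots,b_k$; $p_1,\ldots,p_d$; $q_1,\ldots,q_e$. Write $\mathbf b,\mathbf p,\mathbf q$ for the sums of the last three groups. Then
\begin{equation}\label{div}
\dv x=o+\frac nd\,\mathbf p-\frac{n+1}e\,\mathbf q,\qquad
\dv w=\mathbf b-\frac\sigma d\,\mathbf p+\frac{\sigma-k}e\,\mathbf q .
\end{equation}
The area of $\Delta$ is $(N+k)/2$, so by Pick's formula the genus of $C$ is the number $g$ in (\ref{deg}). We rescale $w$ so that $w(o)=1$, and we identify functions on $C$ with their expansions in $x$ at $o$. Put
\[
E_{k',\sigma'}=\left\lfloor\frac{\sigma'}d\right\rfloor\mathbf p+\left\lfloor\frac{k'-\sigma'}e\right\rfloor\mathbf q .
\]

\begin{pro}\label{BA}
A very general $f$ and a very general effective divisor $\Gamma$ of degree $g$ on $C$ determine a solution $T$ of $(k,\sigma)$ with the following properties.
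\begin{enumerate}
\item[(a)] The series $\psi_i$, together with $x$, generate the function field of $C$.
\item[(b)] $\cL(k',\sigma')=L(E_{k',\sigma'})$ for all $k'\geq0$ and $\sigma'\in\Z$.
\item[(c)] The rational map $(f,\Gamma)\mapsto(y,c)\in\C^{N+k}$ is dominant.
\end{enumerate}
\end{pro}

The proof is in appendix \ref{appC}. By (c), we may study the general solution through the solutions of this form.

\section{Inclusions of solution spaces}\label{sec5}

\subsection{The criterion}

The degree of $E_{k',\sigma'}$ is
\[
\delta=d\left\lfloor\frac{\sigma'}d\right\rfloor+e\left\lfloor\frac{k'-\sigma'}e\right\rfloor .
\]
By (\ref{div}), $\mu(E_{k',\sigma'})$ equals the number $\mu(k',\sigma')$ of points $(a,m)\in\Z^2$ with
\begin{equation}\label{count}
a\geq0,\qquad km\geq0,\qquad \sigma m-na\leq\sigma',\qquad (k-\sigma)m+(n+1)a\leq k'-\sigma' .
\end{equation}
Put $\kappa=n-1$ if $\sigma>0$, and $\kappa=(n-1)(\sigma+1)$ if $\sigma<0$. The formula for the orders of $\omega$ gives
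\[
K+\dv(xw)=\Bigl(\frac{\kappa+1}d-1\Bigr)\mathbf p+\Bigl(\frac{N-2-\kappa}e-1\Bigr)\mathbf q .
\]
Since $-1-\lfloor t/d\rfloor=\lfloor(-t-1)/d\rfloor$ for integers $t$, we get
\[
K-E_{k',\sigma'}+\dv(xw)=E_{N-3-k',\,\kappa-\sigma'}.
\]
By Proposition \ref{toric} and the Riemann--Roch theorem, $h^0(E_{k',\sigma'})$ is therefore equal to
\begin{equation}\label{ell}
\ell(k',\sigma')=
\begin{cases}
\max\{\mu(k',\sigma'),\ \delta-g+1+\mu(N-3-k',\kappa-\sigma')\},&-2\leq\delta\leq2g,\\
\max\{0,\ \delta-g+1\}&\text{otherwise.}
\end{cases}
\end{equation}
Finally, $E_{k',\sigma'}-o+\dv x=E_{k'-1,\sigma'+n}$. So the functions in $L(E_{k',\sigma'})$ that vanish at $o$ form a space of dimension $\ell(k'-1,\sigma'+n)$. Together with Lemma \ref{formal} and Proposition \ref{BA}, this proves our main result.

\begin{thm}\label{main}
Let $n\geq1$, let $(k,\sigma)$ be admissible, and define $\ell$ by (\ref{deg}), (\ref{count}) and (\ref{ell}). Let $k'\geq0$ and $\sigma'\in\Z$. The vectors $(c'_0,\ldots,c'_{k'})$ for which a general solution of $(k,\sigma)$ satisfies the equation $(k',\sigma')$ form a space of dimension $\ell(k',\sigma')$. Moreover,
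\[
\cN^k_\sigma\subset\cN^{k'}_{\sigma'}\quad\text{if and only if}\quad\ell(k',\sigma')>\ell(k'-1,\sigma'+n).
\]
\end{thm}

\begin{cor}\label{threshold}
Let $k\geq1$ and fix $k'$. For all sufficiently large $|\sigma'|$, the inclusion $\cN^k_\sigma\subset\cN^{k'}_{\sigma'}$ holds if and only if $\delta\geq g$. In particular, it holds for infinitely many $\sigma'$ if and only if $k'\geq g$.
\end{cor}

\begin{proof}
Adding the last two inequalities in (\ref{count}) gives $a+km\leq k'$. This leaves finitely many points $(a,m)$, and each of them satisfies (\ref{count}) for only finitely many $\sigma'$. So for large $|\sigma'|$ all the counts $\mu$ in the criterion vanish, and it becomes $\delta\geq g$. We always have $\delta\leq k'$. Since $d$ and $e$ are coprime, equality holds on an arithmetic progression of values of $\sigma'$.
\end{proof}

\subsection{Relation between the two classes}

\begin{thm}\label{classes}
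Let $(k,\sigma)$ be admissible.
\begin{enumerate}
\item[(a)] $\cN^k_\sigma\subset\cN^{nk}_{-\sigma}$.
\item[(b)] If $\sigma<0$, then $nk$ in (a) cannot be replaced by a smaller number.
\item[(c)] Two different admissible equations are equivalent if and only if they are $(k,s)$ and $(k,-s)$ with $n=1$ or $k=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By (\ref{div}), the function $w^{-1}\prod_{j=1}^k(1-x/x(b_j))$ lies in $L(E_{nk,-\sigma})$. It equals $1$ at $o$.

(b) Let $\sigma=-s$, so that $s>nk$, and let $0\leq j<(n+1)k$. We first show that $L(E_{j,0})$ consists of the polynomials in $x$ of degree at most $J=\lfloor j/(n+1)\rfloor$. Here $\delta=e\lfloor j/e\rfloor$. Since $s+k>j$, the monomials in $L(E_{j,0})$ are $1,x,\ldots,x^J$.

The monomials in $L(K-E_{j,0})$ are the interior points $(a,m)$ of $\Delta$ at which
\[
t=(n+1-m)(s+k)-(n+1)a
\]
exceeds $j$. Interior points have $1\leq m\leq n$ and $t\geq1$. Conversely, every lattice point with $1\leq m\leq n$ and $1\leq t\leq j$ is interior, because
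\[
(n+1)(na+sm-ns)=sm+nk(n+1-m)-nt>0 .
\]
These points correspond to the pairs $(m,t)$ in this range with $t\equiv-m(s+k)$ modulo $n+1$. If $m=0$ is allowed there are $\delta$ such pairs, and $J$ of them have $m=0$. Thus $\mu(K-E_{j,0})=g-\delta+J$. This number is non-negative and $2J\leq\delta$, so $\delta\leq2g$. Now (\ref{h0}) gives $h^0(E_{j,0})=J+1$, as claimed.

Suppose that $0\neq u\in L(E_{k',s})$ with $k'<nk$. Then $uw\in L(E_{k+k',0})$, so $uw$ is a polynomial in $x$ of degree less than $k$. It vanishes at $b_1,\ldots,b_k$, where $x$ takes $k$ distinct values. This is a contradiction.

(c) For $k=0$ both equations are $T(i+s)=T(i)$. For $n=1$ the equivalence was noted after Theorem \ref{conj}.

Conversely, suppose that $(k,\sigma)$ and $(k',\sigma')$ are equivalent. Comparing the dimensions of their data gives $N+k=N'+k'$. By Proposition \ref{BA}(a), a general solution determines the curve $C$ together with the function $x$. Hence it determines $g$, the number $d+1$ of distinct zeros of $x$, and the number $e$ of distinct poles. By (\ref{deg}), $N=N'$. So $k=k'$ and $\sigma'=-\sigma$, and (b) forces $nk=k$.
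\end{proof}

\subsection{The case $n=1$}

Here the two classes are equivalent, so it is enough to treat the $S$-class.

\begin{cor}\label{volterra}
Let $n=1$, $s>k$ and $s'>k'$. Write $s'=ms-j$ with $0\leq j<s$, and put $g=\lfloor(s+k-1)/2\rfloor$. Let $\delta=k'-1$ if $s+k$ is even and $s'+k'$ is odd, and let $\delta=k'$ otherwise. Then $\cN^k_{-s}\subset\cN^{k'}_{-s'}$ if and only if
\[
\delta\geq j+mk\qquad\text{or}\qquad\delta\geq\max\{g,\ j+(2-m)k\}.
\]
\end{cor}

The proof is in appendix \ref{appD}. The two inclusions (\ref{old}) are instances of the first and the second alternative. The inclusions of \cite{S21} are the case $k=k'=1$, $s=2$.

\subsection{Examples}

\subsubsection{The case $n=1$, $k=1$, $\sigma=-4$}
Here $g=2$. The general solution satisfies no admissible equation $(1,-s')$ other than its own. It satisfies $(2,-s')$ for every $s'\geq3$ except $s'=5$.

\subsubsection{The case $n=2$, $k=1$, $\sigma=2$}
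This is the equation
\[
T(i+4)\,(T(i+1)+c_1)=T(i)\,(T(i+3)+c_1).
\]
We have $d=2$, $e=1$ and $g=1$, in agreement with the elliptic curve found in \cite{S16}. Its general solution satisfies an admissible equation $(1,\sigma')$, of either class, exactly when $\sigma'$ is even.

\subsubsection{The case $n=2$, $k=1$, $\sigma=-7$}
Here $N=9$, $d=e=1$, $g=4$ and $\kappa=-6$, so
\[
\ell(2,\sigma')=\max\{\mu(2,\sigma'),\ \mu(4,-6-\sigma')-1\}.
\]
Among admissible pairs this is nonzero only for $\sigma'=-14,-9,-7,-6,7$, where it equals $1$. For $\sigma'=-9$ the space is spanned by $xw$, which has $c'_0=0$. Hence $\cN^1_{-7}\subset\cN^2_{\sigma'}$ exactly for $\sigma'=-14,-7,-6,7$. The first three inclusions come from (\ref{mono}) and the last from Theorem \ref{classes}(a).

\section{Discussion}

We have determined all inclusions and all equivalences among the admissible equations of type $(1,n)$. Of the two structural results of \cite{S16}, the chains $\cN^{k-1}_{-s-1}\subset\cN^k_{-s}$ persist for every $n$. The equivalence of the two classes is special to $n=1$, where it is now unconditional.

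Theorem \ref{main} concerns general solutions. The inclusions (\ref{mono}) hold for every solution, while the others may fail on special solutions, at which the constants $c'_j$ have poles. We have not treated the $S$-class with $s\leq kn$ and $n\geq2$, nor the types with $h\geq2$. For $h\geq2$ the equations involve only power series in $x^h$. This restriction is not expressed by a divisor, so Proposition \ref{toric} does not apply and the classification is left open.

\appendix

\section{Proof of Lemma \ref{formal}}\label{appA}

Let $R_\sigma(i)$ be the right-hand side of (\ref{star}) for $u=1$. By (\ref{t2}),
\[
R_{\sigma+1}(i)=R_\sigma(i)+xT(i+\sigma)R_\sigma(i-n).
\]
By (\ref{lax}), $\psi_{i+\sigma}$ obeys the same relation, and $R_0(i)=\psi_i$. Over $\C[[x]]$ this relation determines each of the sequences $R_\sigma$ and $R_{\sigma+1}$ from the other. Hence $R_\sigma(i)=\psi_{i+\sigma}$ for all $\sigma$. Writing $x^j\psi_{i+\sigma}=x^jR_{\sigma+jn}(i-jn)$ and summing over $j$ gives (\ref{star}).

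The series $x^r\psi_{i-rn}$ has order exactly $r$. So $u\in\cL(k,\sigma)$ if and only if $\tilde T^r_\sigma\equiv0$ for all $r>k$. Comparing (\ref{t1}) and (\ref{t2}) for $\tilde T^{r+1}_{\sigma+1}$, we get
\[
\tilde T^{r+1}_\sigma(i+1)-\tilde T^{r+1}_\sigma(i)=T(i+\sigma+rn)\tilde T^r_\sigma(i)-T(i)\tilde T^r_\sigma(i+n+1).
\]
Thus (\ref{eq}) holds if and only if $\tilde T^{k+1}_\sigma$ is constant, and $\tilde T^r_\sigma\equiv0$ implies that $\tilde T^{r+1}_\sigma$ is constant. The coefficient $c_r$ enters $\tilde T^r_\sigma$ as an additive constant. Therefore, if (\ref{eq}) holds, exactly one choice of $c_{k+1},c_{k+2},\ldots$ makes all these polynomials vanish. \qed

\section{Proof of Proposition \ref{toric}}\label{appB}

\subsection{Preliminaries}

A linear relation on $C$ among the monomials of $L(E)$ is a multiple of $f$. If one exists, the exponents of these monomials include a translate of $\Delta\cap\Z^2$. Then $\deg E$ is at least $\deg K$ plus the number of boundary points, so $\deg E\geq2g+1$. In our range of degrees the monomials of $L(E)$ are therefore independent, and so are those of $L(K-E)$. By Riemann--Roch, both terms in (\ref{h0}) are lower bounds for $h^0(E)$. By semicontinuity, it suffices to find one $f$ for which $L(E)$ or $L(K-E)$ is spanned by monomials.

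We first choose the boundary coefficients of $f$. Orient the sides counterclockwise, and view the part of $f$ on each side as a polynomial in one variable. The product of the roots of all these polynomials telescopes to $\pm1$, and this is the only constraint on the roots. We choose them distinct and such that no nonempty proper subset has product $\pm1$.

Let $\mathcal I$ be the span of the interior monomials. Every member of $f+\mathcal I$ is irreducible, since the roots belonging to a proper non-monomial factor would have product $\pm1$. All members have the same boundary points. We take $f$ very general in this affine space.

For a Laurent polynomial $\phi$ and a boundary point $t$, let $v_t(\phi)$ be the least order at $t$ of a monomial of $\phi$. This is additive on products. We have $\ord_t\phi\geq v_t(\phi)$, with equality unless the sum of the terms of least order vanishes at the root corresponding to $t$. Call $\phi$ \emph{exact} if equality holds for all $t$. Exactness depends only on the boundary coefficients of $f$, and a product is exact if and only if its factors are. An exact $\phi$ that is not a monomial has $-\sum_tv_t(\phi)>0$ zeros in $C\cap\TT$.

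\subsection{Divisors without boundary base points}

\begin{lem}\label{key}
Let $F$ be any divisor supported on the boundary points. If the linear systems $|F|$ and $|K-F|$ are nonempty and have no base points on the boundary, then $L(F)$ is spanned by monomials.
\end{lem}

\begin{proof}
Let $h^0(F)=r+1$. Consider the pairs consisting of a member of $f+\mathcal I$ near $f$ and a divisor of $|F|$ on its curve. They form a manifold $\mathcal S$ of dimension $g+r$. We work near a general point of $\mathcal S$. There the divisor is
\[
D=\dv\phi+F=\sum_{j=1}^lm_jt_j ,
\]
where the $m_j\geq1$ are constant and the $t_j\in\TT$ are distinct and holomorphic on $\mathcal S$. It suffices to show that this general $\phi$ is a combination of monomials of $L(F)$.

\emph{Step 1: the map $(t_1,\ldots,t_l):\mathcal S\to\TT^l$ has rank at most $l$.} Pull back $\Omega=d\log x\wedge d\log w$ to the family of curves over $\mathcal S$. Near a boundary point there are monomial coordinates $\xi,\zeta$ such that the boundary is $\zeta=0$ and $\Omega=\pm d\log\xi\wedge d\log\zeta$. The boundary point does not move, so on the family $\log\xi=\mathrm{const}+\zeta\theta$ with $\theta$ holomorphic. Hence $\Omega=\pm d\theta\wedge d\zeta$. This form is holomorphic, and its restriction to $\zeta=0$ vanishes.

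Over any two-dimensional submanifold of $\mathcal S$, the form $d\log\phi\wedge\Omega$ is the product of a meromorphic differential along the fibres and an area form of the base. The residue theorem on the fibres gives $\sum_jm_j\,t_j^*\Omega=0$. So the image of the tangent map is isotropic for a symplectic form on $\TT^l$, and its dimension is at most $l$.

\emph{Step 2: $D\sim F$ on all nearby curves through $t_1,\ldots,t_l$.} By step 1, the fibre of this map through our point has dimension at least $g+r-l$. It maps injectively into $f+\mathcal J$, where $\mathcal J=L(K-\sum t_j)\subset\mathcal I$. By Riemann--Roch,
\[
\dim\mathcal J=g-1-l+h^0\Bigl(\sum t_j\Bigr)\leq g+r-l .
\]
Hence the fibre covers a neighbourhood of $f$ in $f+\mathcal J$. So for $\eta\in\mathcal J$ and all small $\lambda$, we have $D\sim F$ on the curve $C_\lambda$ given by $f+\lambda\eta=0$.

\emph{Step 3: choice of $\eta$.} For general $\phi^*\in L(K-F)$, the function $\phi\phi^*\in\mathcal J$ has order exactly $-K_t$ at each boundary point $t$. Therefore $\mathcal J$ contains exact polynomials. Among them choose $\eta$ with the largest number of distinct zeros in $C\cap\TT$. Up to a monomial, write $\eta=\eta_1\cdots\eta_\rho$ with irreducible factors, repetitions allowed.

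We claim that each $\eta_j$ has a zero in $C\cap\TT$ at which no other factor vanishes. Otherwise, replace $\eta_j$ by a general polynomial with the same Newton polygon. The new product is exact and lies in $\mathcal I$. It keeps all the zeros of $\eta$ on $C$, so it lies in $\mathcal J$. It also gains a new zero, which contradicts the choice of $\eta$.

\emph{Step 4: $\phi$ is a product of powers of the $\eta_j$.} The generic curve of the pencil $C_\lambda$ is defined over $\C(\lambda)$. Its function field is $\C(x,w)$, with $\lambda=-f/\eta$. The divisor $D-F$ is defined over $\C(\lambda)$. By step 2 and semicontinuity it is principal on the generic curve, say $D-F=\dv G$ with $G\in\C(x,w)$.

An irreducible curve in $\TT$ on which $f/\eta$ is not constant defines a place of the generic curve outside the support of $D-F$. So it is neither a zero nor a pole of $G$. Up to a monomial, $G$ is thus a product of powers of the $\eta_j$ and of irreducible polynomials $f+\lambda_0\eta=(\lambda_0-\lambda)\eta$. After dividing by an element of $\C(\lambda)$, we may assume that
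\[
G=x^aw^m\prod_j\eta_j^{\alpha_j},\qquad\alpha_j\in\Z .
\]
The divisor of $\eta_j$ on $C_\lambda$ does not depend on $\lambda$. In $\TT$ this holds because $f+\lambda\eta\equiv f$ modulo $\eta_j$, and on the boundary because $\eta_j$ is exact. Hence $\dv G=D-F$ on $C=C_0$ as well, and $\phi$ is proportional to $G$.

Since $\phi$ has no poles in $\TT$, the zeros found in step 3 show that all $\alpha_j\geq0$. So $G$ is an exact Laurent polynomial, and each of its monomials has order at least $\ord_t\phi\geq-F_t$ at every boundary point $t$.
\end{proof}

\subsection{End of the proof}

We may assume that $L(E)$ and $L(K-E)$ are both nonzero. Start with $F=E$. If a boundary point $t$ is a base point of $|F|$, replace $F$ by $F-t$. If it is a base point of $|K-F|$, replace $F$ by $F+t$. By Riemann--Roch, each move keeps one of the spaces $L(F)$, $L(K-F)$ and enlarges the other. Both have dimension at most $g$, so the process stops. At the end $L(E)\subset L(F)$ and $L(K-E)\subset L(K-F)$, and by Lemma \ref{key} both larger spaces are spanned by monomials.

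Suppose that neither $L(E)$ nor $L(K-E)$ is spanned by monomials. Then some $\phi\in L(E)$, written in the monomials of $L(F)$, has $v_t(\phi)<-E_t$ at all points $t$ of some side $\tau$. In particular $F>E$ on $\tau$. The terms of least order of $\phi$ must cancel at every root belonging to $\tau$. Hence the Newton polygon of $\phi$ contains a translate of $\tau$.

In the same way we obtain $\phi^*\in L(K-E)$ and a side $\tau^*$ on which $F<E$, so that $\tau^*\neq\tau$. The product $\phi\phi^*$ is supported in the interior of $\Delta$. So this interior contains a translate of the Minkowski sum $\tau+\tau^*$. We show that this is impossible.

If $\tau$ and $\tau^*$ are adjacent, the sum contains a translate of $\tau\cup\tau^*$, and this union meets every side of $\Delta$. A vector moving it into the interior would have a positive product with every inner normal. No such vector exists.

If they are opposite, let $\nu_1,\nu_2$ be the normals of the other two sides. A vector moving $\tau$ into the interior has positive products with $\nu_1$, $\nu_\tau$ and $\nu_2$. So the angle from $\nu_1$ to $\nu_2$ through $\nu_\tau$ is less than $\pi$. The same holds for the angle through $\nu_{\tau^*}$. But these two angles add up to $2\pi$. \qed

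\section{Proof of Proposition \ref{BA}}\label{appC}

\subsection{The Baker--Akhiezer function}

Extend the numbering of the $p_j$ and $q_j$ periodically to $j\in\Z$. Define divisors $Z_i$ by $Z_0=0$ and $Z_{i+1}=Z_i+q_i-p_i$. Since $\Gamma$ is very general, $h^0(\Gamma+Z)=\deg Z+1$ for every divisor $Z$ of degree at least $-1$ supported on the boundary. So $L(\Gamma+Z_i)$ is spanned by one function $\psi_i$, and
\[
\dv\psi_i=\Gamma_i-\Gamma-Z_i ,
\]
where $\Gamma_i$ is effective and contains no boundary point. We normalize $\psi_i(o)=1$.

The divisors $\Gamma_0=\Gamma$ and $\Gamma_1$ are disjoint. Indeed, a common point $t$ would give $\psi_1\in L(\Gamma-t+q_0)$. This space consists of constants, since $\Gamma-t$ is a general effective divisor of degree $g-1$. But $\psi_1(o)=1$ and $\psi_1(p_0)=0$.

Since $d\mid n$ and $e\mid n+1$, formula (\ref{div}) gives $\dv x-Z_{i-n}=o-q_i-Z_i$, and also $q_{i-jn}=q_{i+j}$. Hence $x^r\psi_{i-rn}$ lies in $L(\Gamma+Z_i+q_i+\cdots+q_{i+r-1})$ and has order exactly $r$ at $o$. Counting dimensions, we get
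\begin{equation}\label{V}
V^{k'}_i=L(\Gamma+Z_i+q_i+\cdots+q_{i+k'-1}).
\end{equation}
In particular, $\psi_{i+1}-\psi_i$ lies in $V^1_i$ and vanishes at $o$. This gives (\ref{lax}) for some numbers $T(i)$. They are nonzero, because $\psi_{i+1}$ and $\psi_i$ have different orders at $q_i$.

\subsection{Parts (a) and (b)}

By (\ref{V}), $u\psi_{i+\sigma'}\in V^{k'}_i$ means that $u$ is a rational function on $C$ and
\begin{equation}\label{cond}
\dv u+\Gamma_{i+\sigma'}+\sum_{j=i}^{i+\sigma'-1}p_j+\sum_{j=i+\sigma'}^{i+k'-1}q_j\geq0 .
\end{equation}
Here $\sum_{j=a}^{b-1}$ means $-\sum_{j=b}^{a-1}$ when $b<a$. As $i$ varies, the least multiplicity of each $p_j$ in the first sum is $\lfloor\sigma'/d\rfloor$. The least multiplicity of each $q_j$ in the second is $\lfloor(k'-\sigma')/e\rfloor$. The $\Gamma_i$ have no common point. So (\ref{cond}) holds for all $i$ exactly when $u\in L(E_{k',\sigma'})$, which is (b).

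By (\ref{div}), $w\in L(E_{k,\sigma})$. Hence $T$ solves $(k,\sigma)$, with the Taylor coefficients of $w$ as the constants $c_j$. By (\ref{star}), $w$ is a rational expression in $x$ and the $\psi_i$, which gives (a).

\subsection{Part (c)}

We first check that $T$ is determined by its data. For $\sigma<0$ this follows from $T(i)\neq0$. For $\sigma>0$ we need the factors $\tilde T^k_{\sigma-1}$ in (\ref{eqT}) to be nonzero.

Suppose that $\tilde T^k_{\sigma-1}(i)=0$ for some $i$. By (\ref{eqT}), it vanishes on the whole class $i+n\Z$. Since $\tilde T^r_\sigma\equiv0$ for $r>k$, relation (\ref{t2}) shows that $\tilde T^r_{\sigma-1}$ vanishes on this class for all $r\geq k$. Then $w\psi_{i+\sigma-1}\in V^k_i$ by (\ref{star}), so (\ref{cond}) holds with $u=w$ and $\sigma'=\sigma-1$. But $w$ has a pole of order $\sigma/d$ at $p_{i+\sigma-1}$, and this point occurs only $\sigma/d-1$ times in the first sum. This is a contradiction.

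Thus $(y,c)$ determine $T$. They therefore determine the series $\psi_i$ and, by Lemma \ref{formal}, the series $w$. The series $w$ determines $f$ up to a factor, and the poles of $\psi_1$ in $\TT$ determine $\Gamma$. So the map $(f,\Gamma)\mapsto(y,c)$ is generically finite; the numbering of the boundary points involves only finitely many choices.

The polygon $\Delta$ has $g+1+k+d+e$ lattice points. Taken up to a factor and normalized by $w(o)=1$, the polynomial $f$ has $g+k+d+e-1$ parameters, and $\Gamma$ has $g$ more. By (\ref{deg}) the total is $N+k$. Hence the map is dominant. \qed

\section{Proof of Corollary \ref{volterra}}\label{appD}

Here $d=1$, $N=s+k=2g+e$ and $\kappa=0$. We have $E:=E_{k',-s'}=E_{\delta,-s'}$. Put $\Sigma=\delta+s'$, which is divisible by $e$. The first alternative says that $\Sigma\geq mN$, and then the inclusion holds by Proposition \ref{product}. So assume that $\Sigma<mN$.

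\emph{The case $\Sigma<N$.} The differential $w\omega$ has divisor $-o-p_1+(N/e-1)\mathbf q$. For $\phi\in L(E)$, the only possible pole of $\phi w\omega$ is a simple one at $o$. By the residue theorem $\phi(o)=0$, so there is no inclusion. The second alternative also fails, since $\delta\geq g$ and $s'>\delta$ would give $\Sigma\geq N$.

\emph{The case $k=0$.} Multiplication by $w^{1-m}$ replaces $s'$ by $s-j\geq1$ and $\Sigma$ by a number less than $N$. The same residue argument excludes the inclusion. Both alternatives fail, since $\delta<j$.

\emph{The case $k\geq1$, $N\leq\Sigma<mN$.} Then $m\geq2$. Put $\rho=s-j+(m-1)k$, so that $\rho\geq k+1$. The second alternative says that $\delta\geq g$ and $\delta+\rho\geq N$. If $\delta>2g$, then both this condition and the inclusion hold. So let $\delta\leq2g$.

Since $\Sigma\geq N$, we have $\mu(N-3-\delta,s')=\mu(N-2-\delta,s'-1)=0$. Since $\Sigma<mN$, every monomial $x^aw^{m'}$ in $L(E)$ has $m'<m$, and hence $a>0$. Thus $L(E)$ and $L(E-o)$ contain the same number $\mu$ of monomials. By (\ref{ell}), the inclusion holds if and only if $\mu\leq\delta-g$. In particular it fails for $\delta<g$.

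Let $\delta\geq g$. The number of monomials with $m'=m-1-l\geq0$ is
\[
\mu_l=\max\Bigl\{0,\ \Bigl\lfloor\frac{\delta-\rho-l(s-k)}2\Bigr\rfloor+1\Bigr\}.
\]
A value $l\geq2$ can occur only if $m\geq3$. Then $\rho+2(s-k)>2s>\delta$, so such values contribute nothing. Hence $\mu=\mu_0+\mu_1$.

If $\delta+\rho<N$, then $\delta+\rho\leq2g$, because $\delta+\rho$ is even when $N$ is. In this case $\mu_0\geq\delta-g+1$ and the inclusion fails.

If $\delta+\rho\geq N$, then $\mu_0\leq\delta-g$. If also $\mu_1>0$, then
\[
\mu_0+\mu_1\leq\delta-\rho-\tfrac12(s-k)+2\leq\delta-\tfrac12N+1<\delta-g+1 .
\]
In both cases $\mu\leq\delta-g$, and the inclusion holds. \qed

\end{document}
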